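\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newenvironment{proof}{\par\noindent\emph{Proof:}\ }{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}

\title{A Necessary and Sufficient Condition for Ionization by a Three Dimensional Time-periodic Point Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a quantum particle in three dimensions with a point interaction whose strength $\alpha(t)$ is real, periodic and locally square integrable. We determine exactly for which $\alpha$ the ionization is complete, without any genericity assumption. It can fail only if $\alpha$ is a rational function of $e^{i\omega t}$ which is strictly negative at all times, and for such functions the question is decided by an explicit recursion. When it fails there is exactly one Floquet bound state. In every case we find the leading term of the long time evolution of localized states. We also construct exceptional strengths for every finite configuration of zeros of the charge.
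\end{abstract}

\section{Introduction}

Let $H_{\alpha(t)}$ be the Laplacian in $\R^3$ with a point interaction at the origin, whose strength $\alpha(t)$ is real and has period $T=2\pi/\omega$. If $\alpha(0)<0$, the initial Hamiltonian has a bound state $\varphi_{\alpha(0)}$, and one asks whether the driving eventually sets the particle free. Two notions of complete ionization are in use. The weak one requires that the survival amplitude
\[
\theta(t)=\big(\varphi_{\alpha(0)},U(t,0)\varphi_{\alpha(0)}\big)
\]
tend to zero, $U(t,s)$ being the propagator. The strong one requires that every state be a scattering state, that is, that the time average of the probability of being in any fixed ball tend to zero.

For the one dimensional model, Costin, Costin, Lebowitz and Rokhlenko \cite{CCLR} proved complete ionization under a \emph{genericity} condition on the Fourier coefficients of the strength, recalled in (\ref{generic}) below. They also found a non-generic strength for which ionization is incomplete. Correggi, Dell'Antonio, Figari and Mantile \cite{CDFM} treated three dimensions under the same condition, for absolutely summable Fourier coefficients, and obtained both forms of ionization and the bound $t^{-3/2}$. The case $\alpha\geq0$ needs no genericity \cite{Yaf,CDFM}. Two questions are left open in \cite{CDFM}: whether genericity is necessary when $\alpha$ takes negative values, and whether partial ionization occurs in three dimensions. Later work gives a very detailed description of monochromatic driving in one dimension \cite{CCL18}, and covers non-resonant monochromatic driving in two \cite{BCT}. For regular potentials, long time expansions in terms of Floquet eigenvalues and threshold resonances are known \cite{CCL04,GJY}; see also the review \cite{CLST}. To our knowledge, the strengths for which such eigenvalues or resonances occur have not been characterized in any dimension.

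We give this characterization for all locally square integrable $\alpha$. Call $\alpha$ \emph{exceptional} if $-4\pi\alpha(t)=b(e^{i\omega t})$, where $b$ is a rational function with $\kappa\equiv b(0)\in[0,\infty)$, and the formal power series determined by
\[
\sum_{n\geq0}\sqrt{\kappa^2+n\omega}\;\phi_nz^n=b(z)\sum_{n\geq0}\phi_nz^n,\qquad\phi_0=1,
\]
converges in the unit disc. We prove the following alternative (Theorems \ref{Decay}, \ref{Exceptional} and \ref{Main}).
\begin{enumerate}
\item If $\alpha$ is not exceptional, ionization is complete in both senses, and the propagator between exponentially weighted spaces decays exactly like $t^{-3/2}$.
\item If $\alpha$ is exceptional and $\kappa=0$, ionization is complete in both senses, and the decay is exactly $t^{-1/2}$.
\item If $\alpha$ is exceptional and $\kappa>0$, there is exactly one Floquet bound state, and both forms of ionization fail.
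\end{enumerate}
A non-zero exceptional strength is real analytic, strictly negative and non-generic. Thus the first case contains all generic strengths. It also contains, with no further condition, every $\alpha\not\equiv0$ which reaches or crosses zero, in particular every one with non-negative mean, and every $\alpha$ which is not a rational function of $e^{i\omega t}$. The other two cases occur in abundance (Theorem \ref{Existence}). So genericity is not necessary, and partial ionization does occur in three dimensions.

The reduction to a homogeneous equation by Laplace transform and Fredholm theory follows \cite{CCLR,CDFM}, as does the observation that its solutions have no component in the open channels. The new step is the sum of squares identity (\ref{squares}) for these solutions, together with its consequences. It is akin to the formulas for local Dirichlet integrals in \cite{RS}. Our use of the shift in Lemma \ref{Positivity} resembles the one made in \cite{GK} for the Lax operator of the Benjamin--Ono equation.

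\section{The model}

Functions in the domain of $H_\alpha$ behave near the origin like $q/(4\pi|\vec x|)+\alpha q$, and $q$ is called the charge (see \cite{AGHH}). For $\alpha<0$ the only eigenvalue is $-(4\pi\alpha)^2$, with eigenfunction $\varphi_\alpha=\sqrt{2|\alpha|}\,e^{4\pi\alpha|\vec x|}/|\vec x|$. Our only standing assumption is
\begin{equation}\label{hyp}
\beta(t)\equiv-4\pi\alpha(t)\ \text{ is real and $T$-periodic},\qquad\beta\in L^2(0,T).
\end{equation}

On the orthogonal complement of the radial functions the evolution is free. There every state is a scattering state, and the usual $t^{-3/2}$ dispersive estimate holds. We therefore consider radial $\Psi$ and put $u(r)=4\pi r\Psi(r)$, which is a unitary map onto $L^2(\R^+)$ up to a constant factor. The Schr\"odinger equation becomes
\[
i\partial_tu=-\partial_r^2u,\qquad\partial_ru_t(0)=-\beta(t)q(t),\qquad q(t)=u_t(0).
\]
Let $U_N(t)$ and $U_D(t)$ be the free groups on $\R^+$ with Neumann and Dirichlet conditions, and let $G_t(r)=(\pi it)^{-1/2}e^{ir^2/4t}$. The kernel of $U_N(t)-U_D(t)$ is $G_t(r+r')$. The evolution is defined by
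\begin{align}
u_t&=U_N(t-s)u_s+i\int_s^tG_{t-\tau}\,\beta(\tau)q(\tau)\,d\tau,\label{state}\\
q(t)&=\big(U_N(t-s)u_s\big)(0)+i\int_s^tG_{t-\tau}(0)\,\beta(\tau)q(\tau)\,d\tau.\label{charge}
\end{align}
The second equation is the Volterra equation for the charge used in \cite{SY,CDFM}. The standard Strichartz argument (compare \cite{Yaj}) solves it under (\ref{hyp}).

\begin{pro}\label{Propagator}
For $u_s\in L^2(\R^+)$, equation (\ref{charge}) has a unique solution $q\in L^4_{\rm loc}(\R)$. Formula (\ref{state}) defines a strongly continuous unitary propagator with $U(t+T,s+T)=U(t,s)$, and $\|q\|_{L^4(t,t+T)}\leq C\|u_s\|$ for all $t$.
\end{pro}

\begin{proof}
By the Hardy--Littlewood--Sobolev inequality, convolution with $|t|^{-1/2}$ maps $L^{4/3}(\R)$ to $L^4(\R)$. Put $(\gamma u)(t)=(U_N(t)u)(0)$. Since $\gamma\gamma^*$ is convolution with $G_t(0)$, the map $\gamma$ is bounded from $L^2$ to $L^4$. Also $\|\beta q\|_{4/3}\leq\|\beta\|_2\|q\|_4$ on any interval. Hence (\ref{charge}) is solved by contraction on intervals where $\|\beta\|_2$ is small, and a fixed number of these covers a period. The group law and the periodicity follow from uniqueness.

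Take $s=0<t$ and $F=\beta q\mathbf 1_{[0,t]}$. Then $U_N(-t)u_t=u_0+i\gamma^*F$, which gives continuity in $t$. Splitting $(F,\gamma\gamma^*F)$ into the two time orderings and using (\ref{charge}), we get $\|\gamma^*F\|^2=2\Im(F,q-\gamma u_0)$. Therefore
\[
\|u_t\|^2-\|u_0\|^2=2\Im(F,\gamma u_0)+\|\gamma^*F\|^2=2\Im(F,q)=0 .
\]
The other values of $s,t$ are treated in the same way. The uniform bound on $q$ follows from conservation of the norm and periodicity.
\end{proof}

We write $T$-periodic functions as $Q=\sum_nQ_nz^n$, with $z=e^{i\omega t}$, and set $\langle Q,Q'\rangle=\sum\overline{Q_n}Q_n'$. Let $H^\sigma$ be the periodic Sobolev spaces, $X=H^{1/4}$ and $X^*=H^{-1/4}$. Since $X\subset L^4$, multiplication by $\beta$ maps $X$ to $X^*$ with norm at most $C\|\beta\|_2$. This map is \emph{compact}: that is clear for bounded $\beta$, and follows in general by approximation.

Fix any $\varepsilon>0$, and let $\HH_\pm$ be the spaces with norms $\|u\|_\pm=\|e^{\pm\varepsilon r}u\|_{L^2(\R^+)}$. For $u\in\HH_+$ put $\hat u(\zeta)=\int_0^\infty e^{-\zeta r}u(r)\,dr$. With the principal branch of the root, define
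\[
\kappa_n(p)=e^{-i\pi/4}\sqrt{p+in\omega},\qquad\text{so that}\quad\kappa_n^2=n\omega-ip .
\]
If $\Re p>0$, then $\Re\kappa_n>0>\Im\kappa_n$. For real $s$, $\kappa_n(is)$ equals $\sqrt{s+n\omega}$ if $s+n\omega\geq0$, and $-i\sqrt{|s+n\omega|}$ otherwise. We shall use the three operators
\begin{gather*}
A(p)Q=\sum_n\kappa_nQ_nz^n-\beta Q,\qquad\Gamma(p)u=\sum_n\hat u(\kappa_n)z^n,\\
\Pi(p,t)Q=\sum_nQ_ne^{in\omega t}e^{-\kappa_nr}.
\end{gather*}

\begin{lem}\label{Analytic}
The operators $A:X\to X^*$, $\Gamma:\HH_+\to X^*$ and $\Pi:X\to\HH_-$ are analytic in $p$ for $\Re p>-\varepsilon^2/2$, outside the cuts $-in\omega+(-\infty,0]$. They are bounded on bounded sets, uniformly in $t$. Near $p=0$ they extend to analytic functions of $\xi=\kappa_0(p)$, $p=i\xi^2$, in a full disc. The operator $A(p)$ is Fredholm of index zero, and it is invertible for $\Re p>0$.
\end{lem}

\begin{proof}
For bounded $p$ we have $\kappa_n(p)=\kappa_n(0)+O(|n|^{-1/2})$ as $|n|\to\infty$. So $A(p)$ is a compact perturbation of an isomorphism. If $\Re p>0$ and $Q\neq0$, then $\Im\langle Q,AQ\rangle=\sum\Im\kappa_n|Q_n|^2<0$, which gives invertibility.

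If $\Re\kappa_n<0$, then $\arg\kappa_n\in[-3\pi/4,-\pi/2)$, so $2(\Re\kappa_n)^2\leq2\Re\kappa_n\Im\kappa_n=-\Re p$. Hence $\Re\kappa_n\geq-\varepsilon/2$ for all $n$, and the same holds in a small disc in $\xi$. The measure $\nu=\sum(1+|n|)^{-1/2}\delta_{\kappa_n}$ gives mass at most $C(1+h)$ to any set of diameter $h$. Its support is at distance at least $\varepsilon/2$ from the boundary of the half plane $\Re\zeta>-\varepsilon$. So a square of side $h$ resting on that boundary has mass at most $Ch$. By Carleson's embedding theorem \cite{Gar}, this condition implies that the Hardy space of the half plane embeds in $L^2(\nu)$. Thus
\begin{equation}\label{carleson}
\sum_n(1+|n|)^{-1/2}|\hat u(\kappa_n)|^2\leq C\|u\|_+^2 .
\end{equation}
This bounds $\Gamma$. It also bounds $\Pi$, because $\int u\,\Pi Q\,dr=\sum Q_ne^{in\omega t}\hat u(\kappa_n)$. Analyticity follows from these bounds and the analyticity of each coefficient.
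\end{proof}

A function will be called \emph{regular} at $p=0$ if it is analytic in $\xi$ near $0$, and regular at $p_0\neq0$ if it is analytic in $p$ near $p_0$.

\begin{pro}\label{Representation}
Let $u_0\in\HH_+$, $Q(p)=-iA(p)^{-1}\Gamma(p)u_0$, and let $\mathcal C$ be an upward vertical segment of length $\omega$ in $\Re p>0$. For $t>0$ (almost everywhere, in the case of $q$),
\begin{equation}\label{repr}
\begin{split}
q(t)&=\frac1{2\pi i}\int_{\mathcal C}e^{pt}Q(p)(t)\,dp,\\
u_t&=U_D(t)u_0+\frac1{2\pi i}\int_{\mathcal C}e^{pt}\,\Pi(p,t)Q(p)\,dp .
\end{split}
\end{equation}
Both integrands are $i\omega$-periodic in $p$.
\end{pro}

\begin{proof}
Denote the Laplace transform in time by a tilde. By Proposition \ref{Propagator} all the transforms below exist for $\Re p>0$. That of $G_t(r)$ is $-ie^{-\kappa_0r}/\kappa_0$. So (\ref{charge}) and (\ref{state}) give
\begin{equation}\label{laplace}
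\kappa_0\tilde q-\widetilde{\beta q}=-i\hat u_0(\kappa_0),\qquad\tilde u=\widetilde{U_Du_0}+\tilde q\,e^{-\kappa_0r}.
\end{equation}
Extend $q$ by zero to $t<0$, and form the periodic function
\[
Q^\sharp(p)(t)=T\sum_{j\in\Z}e^{-p(t+jT)}q(t+jT)\in L^4 .
\]
Its Fourier coefficients are $\tilde q(p+in\omega)$, and the same operation sends $\beta q$ to $\beta Q^\sharp$. The first equation in (\ref{laplace}), taken at the points $p+in\omega$, says that $A(p)Q^\sharp=-i\Gamma(p)u_0$. Since $\beta Q^\sharp\in L^{4/3}\subset X^*$, it also shows that $Q^\sharp\in X$. Hence $Q^\sharp=Q$. The function $e^{pt}Q^\sharp(p)(t)$ is a Fourier series in $\Im p$ with constant term $Tq(t)$, which gives the first formula.

By the second equation in (\ref{laplace}), the same operation sends $u_t-U_D(t)u_0$ to $\Pi(p,t)Q(p)$. This gives the second formula, for all $t>0$ because both sides are continuous in $\HH_-$.
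\end{proof}

The long time behavior is thus governed by the points of the imaginary axis at which $A(p)$ has a kernel. We determine them in the next section, and then treat separately the cases in which they are absent or present.

\section{The homogeneous equation}

Let $L^2_+$ be the Hardy space of the series $\sum_{n\geq0}f_nz^n\in L^2$, regarded also as holomorphic functions in the unit disc. Let $P_+$ be the orthogonal projection onto it, $X_+=X\cap L^2_+$, and let $\T$ be the shift $(\T f)_n=f_{n+1}$ on $L^2_+$. For $\kappa\geq0$ put
\[
k_n=\sqrt{\kappa^2+n\omega},\qquad\ell_n=k_n-\kappa,\qquad d_n=k_n-k_{n-1},\qquad\Lambda z^n=\ell_nz^n .
\]
The numbers $d_n$, $n\geq1$, are positive and decreasing.

Suppose that $A(is)Q=0$, with $s$ real and $0\neq Q\in X$. Taking the imaginary part of $\langle Q,A(is)Q\rangle=0$, we find $Q_n=0$ whenever $s+n\omega<0$. Let $n_0$ be the first index with $Q_{n_0}\neq0$, and put $\kappa=\sqrt{s+n_0\omega}$ and $\phi=z^{-n_0}Q$. Then $\phi_0\neq0$ and
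\begin{equation}\label{homog}
\Lambda\phi=(\beta-\kappa)\phi,\qquad\phi\in X_+ .
\end{equation}
There is no projection on the right hand side: the product $(\beta-\kappa)\phi$ itself has only positive frequencies.

\subsection{Rigidity of the solutions}

In this subsection $\phi$ is any non-zero solution of (\ref{homog}), possibly with $\phi_0=0$.

\begin{lem}\label{Squares}
Almost everywhere on the circle,
\begin{equation}\label{squares}
(\beta-\kappa)|\phi|^2=\sum_{j\geq1}d_j\,|\T^j\phi|^2 .
\end{equation}
If $\phi$ is not constant, then $(\beta-\kappa)|\phi|^2\geq c>0$ almost everywhere.
\end{lem}

\begin{proof}
Both sides are real and integrable, the right one having mean $\sum\ell_n|\phi_n|^2$. It is therefore enough to compare their Fourier coefficients of index $-l$, for $l\geq0$. On the left, (\ref{homog}) gives
\[
\langle z^{-l}\phi,(\beta-\kappa)\phi\rangle=\sum_{n\geq0}\ell_n\overline{\phi_{n+l}}\,\phi_n .
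\]
On the right we get $\sum_{j\geq1}d_j\sum_{n\geq j}\overline{\phi_{n+l}}\,\phi_n$. The two agree because $\ell_n=d_1+\dots+d_n$.

If $\phi_j\neq0$ for some $j\geq1$, then $\T^j\phi-z\T^{j+1}\phi=\phi_j$ shows that the right hand side of (\ref{squares}) is at least $d_{j+1}|\phi_j|^2/2$.
\end{proof}

\begin{pro}\label{Rigidity}
The function $\phi$ is smooth on the closed disc. It has no zeros on the circle and finitely many zeros $\lambda_1,\dots,\lambda_N$ inside, counted with multiplicity. With $D(z)=\prod_j(z-\lambda_j)$,
\begin{equation}\label{rational}
\beta=\kappa+\frac{g}{|D|^2}\qquad\text{almost everywhere}.
\end{equation}
Here $g=0$ if $N=0$, while $g$ is a strictly positive trigonometric polynomial of degree at most $N-1$ if $N\geq1$.
\end{pro}

\begin{proof}
We use the following classical facts \cite{Gar,Nik}. One can write $\phi=BO$, where $B$ is inner and $O$ is outer, so that the products of $O$ with polynomials are dense in $L^2_+$. The bounded functions $(1-\overline{B(w)}B)/(1-\bar wz)$, $|w|<1$, span a dense subspace $M$ of $L^2_+\ominus BL^2_+$. This space is finite dimensional only if $B$ is a finite Blaschke product.

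Let $h\in M$. Since $h\perp BL^2_+$, the bounded function $\bar hB$ belongs to $L^2_+$, and so does $f=\bar h\phi$. Multiplication by $\bar h$ does not raise frequencies, so $\T^jf=P_+(\bar h\,\T^j\phi)$. By (\ref{squares}),
\[
\sum_n\ell_n|f_n|^2=\sum_{j\geq1}d_j\|\T^jf\|^2\leq\sum_{j\geq1}d_j\|h\,\T^j\phi\|^2=\langle f,(\beta-\kappa)f\rangle<\infty .
\]
Hence the functions $f$ form a subspace of $X$ on which $\|f\|_X^2\leq C\langle f,(1+|\beta|)f\rangle$. The form on the right is compact, so it tends to zero along any orthonormal sequence in $X$. The subspace is therefore finite dimensional. Since $h\mapsto f$ is injective, so is $M$. Thus $B$ is a constant multiple of $D/D^*$, where $D^*(z)=\prod_j(1-\bar\lambda_jz)$.

By (\ref{homog}), $(\beta-\kappa)BOh$ has mean zero for every polynomial $h$. Since $(\beta-\kappa)B\in L^2$ and the functions $Oh$ are dense in $L^2_+$, we get $(\beta-\kappa)B\in zL^2_+$. Hence $(\beta-\kappa)D\in zL^2_+$, and $g=(\beta-\kappa)|D|^2$ has no frequency below $1-N$. Being real, $g$ vanishes if $N=0$, and otherwise it is a trigonometric polynomial of degree at most $N-1$.

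In particular $\beta$ is smooth. By (\ref{homog}), $\phi\in H^\sigma$ then implies $\phi\in H^{\sigma+1/2}$, so $\phi$ is smooth. If $N=0$, then $\Lambda\phi=0$ and $\phi$ is constant. If $N\geq1$, the lower bound of Lemma \ref{Squares} holds everywhere by continuity. So $g>0$ and $\phi\neq0$ on the circle.
\end{proof}

The next lemma is needed only in Section \ref{sec:existence}.

\begin{lem}\label{Positivity}
Let $\E(f)=\langle f,\Lambda f\rangle-\langle f,(\beta-\kappa)f\rangle$. Then $\E(h\phi)\geq0$ for every smooth $h\in L^2_+$.
\end{lem}

\begin{proof}
By (\ref{homog}), adding a multiple of $\phi$ to $f$ does not change $\E(f)$. Moreover $\E(zf)=\E(f)+\sum d_{n+1}|f_n|^2\geq\E(f)$. Writing $h=h_0+z\T h$, we get $\E(h\phi)\geq\E((\T h)\phi)$. The claim follows for polynomials by induction on the degree, and in general by approximation.
\end{proof}

\subsection{Exceptional strengths}

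We say that $\alpha$ is \emph{exceptional} if the following two conditions hold.
\begin{enumerate}
\item[E1.] $\beta(t)=b(e^{i\omega t})$ almost everywhere, where $b$ is a rational function, finite at $z=0$, and $\kappa\equiv b(0)$ is real and non-negative.
\item[E2.] If $b(z)=\kappa+\sum_{j\geq1}b_jz^j$ is the Taylor expansion at $z=0$, the sequence
\begin{equation}\label{recursion}
\phi_0=1,\qquad\phi_n=\frac{1}{\sqrt{\kappa^2+n\omega}-\kappa}\,\sum_{j=1}^nb_j\phi_{n-j}
\end{equation}
satisfies $\limsup|\phi_n|^{1/n}\leq1$.
\end{enumerate}
The $b_j$ are not the Fourier coefficients of $\beta$, since a non-constant $b$ has poles in the disc. An exceptional strength is called \emph{trapping} if $\kappa>0$ and \emph{critical} if $\kappa=0$. For example, negative constants are trapping and $\alpha\equiv0$ is critical.

\begin{pro}\label{Criterion}
If $\alpha$ is not exceptional, $A(is)$ is invertible for every real $s$. If $\alpha$ is exceptional, $A(is)$ is invertible unless $\kappa^2=s+n_0\omega$ for some $n_0\in\Z$. In that case its kernel is spanned by $z^{n_0}\phi$, with $\phi$ given by (\ref{recursion}).
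\end{pro}

\begin{proof}
A non-zero element of the kernel gives a solution of (\ref{homog}), which we normalize by $\phi_0=1$. Then $D(0)\neq0$, and (\ref{rational}) gives E1 with
\[
b(z)=\kappa+\frac{z^Ng(z)}{D(z)D^*(z)},\qquad b(0)=\kappa .
\]
In particular $\kappa$ is determined by $\alpha$. After clearing the denominator, the identity $\Lambda\phi=(b-\kappa)\phi$ extends from the circle to the disc. Comparing Taylor coefficients gives (\ref{recursion}), and E2 holds because $\phi\in L^2_+$.

Conversely, assume E1 and E2. Then $\phi$ is holomorphic in the disc and satisfies $\Lambda\phi=(b-\kappa)\phi$ there. By (\ref{hyp}), $b$ has no pole on the circle. Integrating over $|z|=\rho$, with $\rho$ close to $1$, we get
\[
\sum\ell_n^2|\phi_n|^2\rho^{2n}\leq C\sum|\phi_n|^2\rho^{2n}
\]
with $C$ independent of $\rho$. Since $\ell_n\to\infty$, all but finitely many terms on the right can be absorbed on the left. Letting $\rho\to1$, we find that $\phi\in H^{1/2}$ and that it solves (\ref{homog}). The statements on invertibility follow because the index is zero.
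\end{proof}

Write $\alpha(t)=\sum\alpha_ne^{-in\omega t}$. The genericity condition of \cite{CCLR,CDFM} is
\begin{equation}\label{generic}
(1,0,0,\dots)\in\overline{\rm span}\,\big\{(\alpha_{j+1},\alpha_{j+2},\dots):j\geq0\big\},
\end{equation}
the closure being taken in $\ell_2$ or in $\ell_1$.

\begin{cor}\label{Sufficient}
Each of the following conditions implies that $\alpha$ is not exceptional:
\begin{enumerate}
\item[(a)] $\alpha\not\equiv0$ and ${\rm ess\,sup}\,\alpha\geq0$;
\item[(b)] $\alpha$ is not almost everywhere equal to a rational function of $e^{i\omega t}$;
\item[(c)] $\alpha$ satisfies (\ref{generic}).
\end{enumerate}
\end{cor}

\begin{proof}
Let $\alpha$ be exceptional. Then (a) and (b) fail by (\ref{rational}). Since $\alpha\phi\in L^2_+$, we have $\sum_{n\geq0}\alpha_{j+1+n}\phi_n=0$ for all $j\geq0$. So the continuous functional $a\mapsto\sum_{n\geq0}a_{n+1}\phi_n$ vanishes on the span in (\ref{generic}), while it equals $1$ at $(1,0,0,\dots)$.
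\end{proof}

\section{CASE I: non-exceptional strength}

In this section $\alpha$ satisfies (\ref{hyp}) and is not exceptional. By Lemma \ref{Analytic} and Proposition \ref{Criterion}, $A(p)^{-1}$ is regular at every point $is$ with $|s|<\omega$.

\subsection{Behavior at $p=0$}

Let $Z=A(0)^{-1}1\in X$, which is not zero, and define
\[
w_t(r)=r+\big(\Pi(0,t)Z\big)(r),\qquad L(u)=\int_0^\infty ru(r)\,dr+\big\langle1,A(0)^{-1}\Gamma(0)u\big\rangle .
\]

\begin{pro}\label{Branch}
At $\xi=0$,
\[
\partial_\xi\big(A^{-1}\Gamma u\big)=-L(u)Z,\qquad\partial_\xi\big(\Pi A^{-1}\Gamma u\big)=-L(u)w_t+r\int_0^\infty r'u(r')\,dr' .
\]
The functional $L$ is not zero, and $w_t\neq0$ for every $t$.
\end{pro}

\begin{proof}
For $n\neq0$, $\kappa_n$ is a function of $\xi^2$. So at $\xi=0$ we have $(\partial_\xi A)Q=Q_0$, $(\partial_\xi\Gamma)u=-\int ru$ and $(\partial_\xi\Pi)Q=-rQ_0$. The two formulas follow from the product rule.

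Take a bounded function $v$ supported in $[0,1]$ with $\int v=1$, and let $v^R=v(\cdot-R)$. Translation multiplies $\hat v(\kappa_n(0))$ by $e^{-\kappa_n(0)R}$, which has modulus at most $1$. Hence $\Gamma(0)v^R$ stays bounded in $X^*$ as $R\to\infty$. Both $L(v^R)$ and $\int v^Rw_t$ therefore equal $R+O(1)$.
\end{proof}

\subsection{Complete ionization}

\begin{teo}\label{Decay}
Let $\alpha$ be non-exceptional and $c(t)=(2\sqrt\pi)^{-1}(it)^{-3/2}$. For $u_0\in\HH_+$ and $t\geq1$,
\begin{align}
\big\|u_t-c(t)L(u_0)w_t\big\|_-&\leq Ct^{-5/2}\|u_0\|_+,\label{decayu}\\
\big\|q-c\,L(u_0)Z\big\|_{L^4(t,t+T)}&\leq Ct^{-5/2}\|u_0\|_+.\label{decayq}
\end{align}
In particular, for large $t$ the norm of $U(t,0):\HH_+\to\HH_-$ lies between two positive multiples of $t^{-3/2}$. If moreover $\alpha$ is bounded and $u_0'\in\HH_+$, then $|q(t)|\leq C(u_0)\,t^{-3/2}$ for almost every $t\geq1$.
\end{teo}

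\begin{proof}
In (\ref{repr}) take $|\Im p|\leq\omega/2$, and move $\mathcal C$ to the line $\Re p=-\delta$, with $\delta>0$ so small that no pole is met. The horizontal sides cancel by periodicity, and the new vertical side contributes $O(e^{-\delta t})$. There remains a loop around the cut $[-\delta,0]$, on whose upper and lower sides $\xi=\pm e^{i\pi/4}\sqrt{|p|}$.

Even non-negative powers of $\xi$ do not contribute to the loop integral. Up to exponentially small terms,
\begin{equation}\label{hankel}
\frac{-i}{2\pi i}\int_{\rm loop}e^{pt}\xi\,dp=-c(t),\qquad\frac{-i}{2\pi i}\int_{\rm loop}e^{pt}\xi^{-1}dp=(\pi it)^{-1/2};
\end{equation}
the second formula will be used in Section \ref{sec:exceptional}. A remainder $O(\xi^3)$ contributes $O(t^{-5/2})$. Proposition \ref{Branch} and the embedding $X\subset L^4$ now give (\ref{decayq}).

The kernel of $U_D(t)$ is
\[
\tfrac12\big(G_t(r-r')-G_t(r+r')\big)=c(t)\,rr'+O\big(t^{-5/2}(1+r+r')^4\big).
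\]
Its leading term cancels the contribution of the last term in Proposition \ref{Branch}, and (\ref{decayu}) follows. The lower bound on the norm holds because $L\neq0$ and $w_t$ is continuous, periodic and never zero.

For the last statement, integrate $\hat u_0$ by parts in the equation for $Q$. For $n\neq0$,
\[
Q_n=\kappa_n^{-1}(\beta Q)_n-i\kappa_n^{-2}\big(u_0(0)+\widehat{u_0'}(\kappa_n)\big).
\]
Here $\kappa_n^{-1}=\kappa_n(0)^{-1}+O(|n|^{-3/2})$ and $\kappa_n^{-2}=(n\omega)^{-1}+O(n^{-2})$. The function $\sum_{n\neq0}z^n/\kappa_n(0)$ is $O(|t|^{-1/2})$ on $[-T/2,T/2]$. It therefore lies in $L^{4/3}$, and its convolution with $\beta Q\in L^4$ is bounded. The function $\sum_{n\neq0}z^n/n$ is bounded, and $\sum_{n\neq0}|\widehat{u_0'}(\kappa_n)|/|n|$ is bounded by (\ref{carleson}). Hence $\|Q(p)\|_\infty$ is bounded on the deformed contour and in a disc in $\xi$. By Cauchy's estimates, the loop integral can then be estimated in $L^\infty$ as above.
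\end{proof}

The bound state $\varphi_{\alpha(0)}$ corresponds to a multiple of $e^{-\beta(0)r}$, and we may take $\varepsilon<\beta(0)$. Together with Corollary \ref{Sufficient}(c), Theorem \ref{Decay} therefore contains the bounds on $q(t)$ and $\theta(t)$ of \cite{CDFM}.

\section{CASE II: exceptional strength}\label{sec:exceptional}

Let $\alpha$ be exceptional. By Proposition \ref{Rigidity} the sequence (\ref{recursion}) decays faster than any power. Define
\begin{equation}\label{floquet}
\psi_t(r)=\sum_{n\geq0}\phi_n\,e^{ik_n^2t}e^{-k_nr},\qquad\text{and, if }\kappa>0,\quad m=\sum_{n\geq0}\frac{|\phi_n|^2}{2k_n}.
\end{equation}
As $r\to\infty$ we have $|\psi_t(r)|\sim e^{-\kappa r}$. So $\psi_t$ is never zero, and it is square integrable exactly when $\kappa>0$.

\subsection{Singularities on the imaginary axis}

Write $\kappa^2=s+n_0\omega$ with $s\in[0,\omega)$ and $n_0\in\Z$. Put $\chi(p)=-im(p-is)$ if $\kappa>0$, and $\chi(p)=\xi$ if $\kappa=0$.

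\begin{pro}\label{Pole}
The map
\[
u\mapsto\Pi(p,t)A(p)^{-1}\Gamma(p)u-\chi(p)^{-1}e^{-ist}(\psi_0,u)\,\psi_t
\]
from $\HH_+$ to $\HH_-$ is regular at $p=is$, with bounds uniform in $t$.
\end{pro}

\begin{proof}
Let $v=z^{n_0}\phi$. The numbers $\kappa_n(is)$, $n\geq n_0$, are real, so $v$ lies in the kernel of both $A(is)$ and its adjoint. For these $n$ we have $\kappa_n(p)-\kappa_n(is)=O(\chi)$. Indeed, if $\kappa>0$, they are all analytic in $p$ near $is$, even when $s=0$, and $d\kappa_n/dp=-i/(2\kappa_n)$. If $\kappa=0$, then $\kappa_0=\xi$ and the others are analytic in $\xi^2$. In both cases
\begin{gather*}
A(p)v=O(\chi),\qquad A(p)^*v=O(\chi),\qquad\langle v,A(p)v\rangle=\chi+O(\chi^2),\\
\Pi(p,t)v=e^{-ist}\psi_t+O(\chi),\qquad\langle v,\Gamma(p)u\rangle=(\psi_0,u)+O(\chi)\|u\|_+ .
\end{gather*}
Split $X=\mathbb Cv\oplus X_1$, and write the form of $A(p)$ as a $2\times2$ block matrix. The block on $X_1$ has index zero. At $p=is$ it is injective by Proposition \ref{Criterion}, so it is invertible near $is$. The off-diagonal blocks are $O(\chi)$, and hence the Schur complement is $\chi+O(\chi^2)$. The block inversion formula gives
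\[
A(p)^{-1}=\chi^{-1}\,v\,\langle v,\cdot\rangle+O(1).
\]
The map in the statement is thus bounded and analytic in a punctured disc of the local variable, and its singularity is removable.
\end{proof}

\subsection{Complete and partial ionization}

\begin{teo}\label{Exceptional}
Let $u_0\in\HH_+$ and $t\geq1$. If $\alpha$ is critical, then
\[
\big\|u_t-(\pi it)^{-1/2}(\psi_0,u_0)\,\psi_t\big\|_-\leq Ct^{-3/2}\|u_0\|_+ .
\]
If $\alpha$ is trapping, then $U(t,0)\psi_0=\psi_t$, $\|\psi_t\|^2=m$, and
\[
\big\|u_t-m^{-1}(\psi_0,u_0)\,\psi_t\big\|_-\leq Ct^{-3/2}\|u_0\|_+ .
\]
\end{teo}

\begin{proof}
In (\ref{repr}) take $a\leq\Im p\leq a+\omega$, with $s-\omega<a<0$, and deform the contour as in Theorem \ref{Decay}. By Propositions \ref{Criterion} and \ref{Pole}, the only new contribution comes from $\chi^{-1}$. If $\kappa=0$, it is given by (\ref{hankel}). If $\kappa>0$, it is the residue at $p=is$, namely $m^{-1}(\psi_0,u_0)\psi_t$. All the other terms are $O(t^{-3/2})$.

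Let $\kappa>0$. By density and unitarity, for every $u\in L^2(\R^+)$,
\begin{equation}\label{weak}
U(t,0)u-m^{-1}(\psi_0,u)\psi_t\to0\qquad\text{weakly}.
\end{equation}
So the powers of the unitary operator $W=e^{-i\kappa^2T}U(T,0)$ converge weakly to $m^{-1}(\psi_0,\cdot)\psi_0$. By the mean ergodic theorem this limit is the orthogonal projection onto $\ker(W-1)$. Hence $W\psi_0=\psi_0$ and $\|\psi_0\|^2=m$. The function $e^{-i\kappa^2t}(U(t,0)\psi_0-\psi_t)$ is then periodic and tends weakly to zero, so it vanishes.
\end{proof}

We can now combine the two cases and return to $\R^3$.

\begin{teo}\label{Main}
Let $\alpha$ be real, periodic and locally square integrable. The following are equivalent:
\begin{enumerate}
\item[(i)] $\alpha$ is not trapping;
\item[(ii)] $\int_{|\vec x|\leq R}|U(t,0)\Psi|^2\,d^3\vec x\to0$ as $t\to\infty$, for all $\Psi\in L^2(\R^3)$ and all $R$;
\item[(iii)] every state is a scattering state;
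\item[(iv)] the monodromy operator $U(T,0)$ has no eigenvalue.
\end{enumerate}
If $\alpha$ is continuous and $\alpha(0)<0$, they are also equivalent to $\theta(t)\to0$.

If $\alpha$ is trapping, then $U(T,0)$ has the single simple eigenvalue $e^{i\kappa^2T}$. Moreover, for the continuous representative of $\alpha$,
\begin{equation}\label{survival}
\lim_{j\to\infty}|\theta(jT)|\geq\Big(\frac{\kappa}{4\pi\alpha(0)}\Big)^2>0 .
\end{equation}
\end{teo}

\begin{proof}
Under (i), Theorems \ref{Decay} and \ref{Exceptional} give (ii) for a dense set of states, and unitarity extends it to all states. Then (iii) and $\theta(t)\to0$ follow. An eigenvector of $U(T,0)$ is not a scattering state, so (iii) implies (iv).

Let $\alpha$ be trapping. By Theorem \ref{Exceptional}, $\psi_0$ is an eigenvector, so (iv) fails. By (\ref{weak}), no eigenvector is orthogonal to $\psi_0$.

It remains to prove (\ref{survival}). Let $\varphi\in L^2(\R^+)$ be the normalized bound state of $H_{\alpha(0)}$. By (\ref{weak}), the limit equals $|(\varphi,\psi_0)|^2/m$. The $L^2(\R^+)$-valued function $F(z)=\sum\phi_nz^ne^{-k_nr}$ is holomorphic in the disc and smooth up to the circle, where $\|F\|^2=m$. By the maximum principle $\|F\|^2\leq m$ inside, so $\Re(F(1),F'(1))\geq0$. By (\ref{homog}), $\psi_0=F(1)$ satisfies the boundary condition at time zero, and $H_{\alpha(0)}\psi_0=-\kappa^2F(1)-\omega F'(1)$. The only negative spectrum of $H_{\alpha(0)}$ is the eigenvalue $-\beta(0)^2$. Therefore
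\[
-\beta(0)^2|(\varphi,\psi_0)|^2\leq(\psi_0,H_{\alpha(0)}\psi_0)\leq-\kappa^2m ,
\]
which proves (\ref{survival}).
\end{proof}

\subsection{Existence of exceptional strengths}\label{sec:existence}

By Proposition \ref{Rigidity}, a non-constant exceptional strength determines a number $\kappa\geq0$ and a finite family of non-zero points of the disc, the zeros of $\phi$. We show that these data obey no constraint, starting from the simplest family.

\begin{pro}\label{OnePole}
Let $\kappa\geq0$, $0<|\lambda|<1$ and $g\in\R\setminus\{0\}$. The strength
\[
-4\pi\alpha(t)=\kappa+\frac{g}{|e^{i\omega t}-\lambda|^2}
\]
is exceptional if and only if $g$ is an eigenvalue of the Jacobi matrix $J$ with quadratic form $\sum_{n\geq1}\ell_n|y_{n-1}-\lambda y_n|^2$, $y\in X_+$. These eigenvalues form a sequence of positive numbers tending to infinity.
\end{pro}

\begin{proof}
With $D=z-\lambda$, the form is $\langle Dy,\Lambda Dy\rangle$. Multiplication by $D$ is invertible on $X$, so the form is closed and $J$ has compact resolvent. The form vanishes only if $Dy$ is constant, that is, if $y=0$.

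Since $\Lambda(Dy)$ has only positive frequencies, $\bar D\Lambda(Dy)$ has no negative ones. Hence $Jy=gy$ means $\bar D\Lambda(Dy)=gy$, which is (\ref{homog}) for $\phi=Dy$. Conversely, if $\alpha$ is exceptional, then $b(0)=\kappa$. The function $(b-\kappa)\phi$ is holomorphic and $b$ has a pole at $\lambda$, so $\phi=Dy$ with $y\in X_+$.
\end{proof}

In one dimension, members of this family with incomplete ionization were found in \cite{CCLR}. No member satisfies (\ref{generic}), because the coefficients $\alpha_n$, $n\geq1$, form a geometric sequence. Yet ionization is complete for all $g$ outside a discrete set, and for all $g$ if $\kappa=0$.

\begin{teo}\label{Existence}
Let $\kappa\geq0$, and let $\lambda_1,\dots,\lambda_N$, $N\geq1$, be non-zero points of the unit disc, repetitions being allowed. There is an exceptional strength of the form (\ref{rational}), with $b(0)=\kappa$, for which the zeros of $\phi$ in the closed disc are exactly $\lambda_1,\dots,\lambda_N$.
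\end{teo}

\begin{proof}
For $0\leq\rho\leq1$ let $D=\prod(z-\rho\lambda_j)$ and $D^*=\prod(1-\rho\bar\lambda_jz)$, so that $\bar D=z^{-N}D^*$ on the circle. Let $Y=\{y\in H^1\cap L^2_+:y_0=1\}$, and let $\Omega\subset Y$ be the open set of functions with no zeros in the closed disc. We look for $y\in\Omega$ and a real trigonometric polynomial $g$ of degree at most $N-1$ such that
\begin{equation}\label{fixed}
\bar D\,\Lambda(Dy)=gy .
\end{equation}
This is (\ref{homog}) for $\phi=Dy$ and $\beta=\kappa+g/|D|^2$. So a solution at $\rho=1$ proves the theorem.

\emph{A fixed point problem.} For $y\in Y$, expand at the origin
\[
z^{-N}D^*\Lambda(Dy)/y=\sum_{j\geq1-N}c_jz^j,
\]
and put $g_y=\Re c_0+\sum_{j=1-N}^{-1}(c_jz^j+\bar c_jz^{-j})$. Its coefficients are polynomials in $\rho$ and in finitely many of the $y_n$ and $\bar y_n$. By construction, $F_y=\bar D\Lambda(Dy)-g_yy$ belongs to $L^2_+$, and its constant term is $i\Im c_0$.

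Let $P_1$ be the projection onto $zL^2_+$, and consider
\[
M_\rho=P_1\bar D\Lambda D:\ H^{3/2}\cap zL^2_+\to H^1\cap zL^2_+ .
\]
The commutator $[\Lambda,D]$ is bounded on every $H^\sigma\cap L^2_+$. So $M_\rho$ is a compact perturbation of $P_1|D|^2\Lambda=(P_1\overline{D^*})D^*\Lambda$. The three factors are invertible, because $D^*$ has no zeros in the closed disc. Moreover $M_\rho$ is injective, since $\langle h,M_\rho h\rangle=\sum\ell_n|(Dh)_n|^2$. It is therefore invertible, and
\[
\Phi_\rho(y)=1+M_\rho^{-1}P_1\big(g_yy-\bar D\Lambda D\big)
\]
is a continuous compact map from $[0,1]\times Y$ to $Y$. (In the last term $\Lambda$ acts on the polynomial $D$.)

At a fixed point $P_1F_y=0$, so $F_y$ is the constant $i\Im c_0$. This constant equals
\[
\langle y,F_y\rangle=\langle Dy,\Lambda Dy\rangle-\langle y,g_yy\rangle,
\]
which is real. Hence $F_y=0$, and every fixed point solves (\ref{fixed}).

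\emph{Compactness.} We claim that $\Sigma=\{(\rho,y):y\in\Omega,\ \Phi_\rho(y)=y\}$ is compact. On $\Sigma$, Proposition \ref{Rigidity} shows that $g_y>0$ and that $y$ is smooth. Lemma \ref{Positivity} with $h=1/y$ gives
\[
\langle1,g_y\rangle\leq\langle D,\Lambda D\rangle\leq C .
\]
Positive trigonometric polynomials of bounded degree and bounded mean form a bounded set. By (\ref{fixed}), the functions $y/\|y\|_{H^1}$ are then bounded in $H^{3/2}$.

So any sequence in $\Sigma$ has a subsequence along which $\rho$ and $g_y$ converge, and $y/\|y\|_{H^1}$ converges in $H^1$, hence uniformly. The limit $y_*$ is a non-zero solution of (\ref{fixed}). By Proposition \ref{Rigidity} it has no zeros on the circle, and by Hurwitz's theorem it has none inside. In particular its constant term is not zero. Thus $y$ itself converges to a point of $\Omega$, and the claim follows.

\emph{Degree.} Choose a bounded open set $\mathcal O$ which contains the projection of $\Sigma$ on $Y$ and whose closure lies in $\Omega$. No $\Phi_\rho$ has a fixed point on $\partial\mathcal O$. So the Leray--Schauder degree of $I-\Phi_\rho$ on $\mathcal O$ does not depend on $\rho$, and if it is not zero there is a fixed point in $\mathcal O$ \cite{Dei}. For $\rho=0$ we have $D=z^N$, $g_y=\ell_N$ and
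\[
\Phi_0(y)=1+\sum_{n\geq1}\frac{\ell_N}{\ell_{N+n}}\,y_nz^n .
\]
This is an affine strict contraction with fixed point $1\in\mathcal O$, so the degree is $1$. Hence $\Phi_1$ has a fixed point in $\Omega$.
\end{proof}

\section{Conclusions and Perspectives}

For periodic, locally square integrable strengths, the weak and the strong form of complete ionization fail together, and they fail exactly for the trapping strengths. The genericity condition is sufficient but far from necessary. Outside a family of strictly negative rational functions, no condition is needed at all.

The results carry over to the one dimensional Hamiltonian $-\partial_x^2-2\beta(t)\delta(x)$. Its even sector is the half line problem studied here, and its odd sector evolves by $U_D(t)$. Conditions E1 and E2 with $\kappa>0$ therefore also characterize incomplete ionization in the model of \cite{CCLR}.

One finer question remains open. Theorem \ref{Existence} shows that the map from non-constant exceptional strengths to the data $(\kappa,\lambda_1,\dots,\lambda_N)$ is onto. We have not proved that it is one-to-one. That would be an analogue of Heins' theorem on Blaschke products with prescribed critical points \cite{Hei}.

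Finally, the proof of (\ref{squares}) does not use the particular form of the increasing sequence $k_n$. This suggests applying the method to the two dimensional model of \cite{BCT}, where the square root is replaced by a logarithm. The propagator and the threshold would need a separate analysis there.

\begin{thebibliography}{99}

\bibitem{AGHH} S. Albeverio, F. Gesztesy, R. H{\o}egh-Krohn, H. Holden, \emph{Solvable Models in Quantum Mechanics}, Springer, 1988.

\bibitem{BCT} W. Borrelli, R. Carlone, L. Tentarelli, Complete ionization for a non-autonomous point interaction model in $d=2$, arXiv:2108.06564.

\bibitem{CDFM} M. Correggi, G. Dell'Antonio, R. Figari, A. Mantile, Ionization for three dimensional time-dependent point interactions, \emph{Commun. Math. Phys.} \textbf{257} (2005), 169; arXiv:math-ph/0402011.

\bibitem{CCL04} O. Costin, R. D. Costin, J. L. Lebowitz, Time asymptotics of the Schr\"odinger wave function in time-periodic potentials, \emph{J. Stat. Phys.} \textbf{116} (2004), 283.

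\bibitem{CCL18} O. Costin, R. D. Costin, J. L. Lebowitz, Nonperturbative time dependent solution of a simple ionization model, arXiv:1706.07129.

\bibitem{CCLR} O. Costin, R. D. Costin, J. L. Lebowitz, A. Rokhlenko, Evolution of a model quantum system under time periodic forcing: conditions for complete ionization, \emph{Commun. Math. Phys.} \textbf{221} (2001), 1.

\bibitem{CLST} O. Costin, J. L. Lebowitz, C. Stucchio, S. Tanveer, Exact results for ionization of model atomic systems, \emph{J. Math. Phys.} \textbf{51} (2010); arXiv:0708.0635.

\bibitem{Dei} K. Deimling, \emph{Nonlinear Functional Analysis}, Springer, 1985.

\bibitem{GJY} A. Galtbayar, A. Jensen, K. Yajima, Local time-decay of solutions to Schr\"odinger equations with time-periodic potentials, \emph{J. Stat. Phys.} \textbf{116} (2004), 231.

\bibitem{Gar} J. B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.

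\bibitem{GK} P. G\'erard, T. Kappeler, On the integrability of the Benjamin--Ono equation on the torus, \emph{Comm. Pure Appl. Math.} \textbf{74} (2021), 1685.

\bibitem{Hei} M. Heins, On a class of conformal metrics, \emph{Nagoya Math. J.} \textbf{21} (1962), 1.

\bibitem{Nik} N. K. Nikol'skii, \emph{Treatise on the Shift Operator}, Springer, 1986.

\bibitem{RS} S. Richter, C. Sundberg, A formula for the local Dirichlet integral, \emph{Michigan Math. J.} \textbf{38} (1991), 355.

\bibitem{SY} M. R. Sayapova, D. R. Yafaev, The evolution operator for time-dependent potentials of zero radius, \emph{Proc. Steklov Inst. Math.} \textbf{159} (1984), 173.

\bibitem{Yaf} D. R. Yafaev, Scattering theory for time-dependent zero-range potentials, \emph{Ann. Inst. H. Poincar\'e A} \textbf{40} (1984), 343.

\bibitem{Yaj} K. Yajima, Existence of solutions for Schr\"odinger evolution equations, \emph{Commun. Math. Phys.} \textbf{110} (1987), 415.

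\end{thebibliography}
\end{document}
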